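\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}

\title{Blowing Down the Canonical Component for the Whitehead Link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the canonical component of the $SL_2(\C)$ character variety of the Whitehead link complement is $\PP^2$ blown up at $10$ points, by writing down a birational morphism from it to $\PP^1\times\PP^1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The $SL_2(\C)$ character variety of a hyperbolic $3$-manifold carries much of the manifold's topology (\cite{CS}). Its canonical component, the one through the character of a discrete faithful representation, is a curve for a knot complement, and these curves are known for a family containing the twist knots (\cite{MPL}). For a two component link it is a surface. Landes (\cite{Landes}) identified this surface for the Whitehead link, and our purpose is to give a simpler proof of her theorem.

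\begin{thm}\label{thm:wh}
The smooth projective model $\tilde S$ of the canonical component of the Whitehead link complement is a rational surface, isomorphic to $\PP^2$ blown up at $10$ points.
\end{thm}

The model is the one chosen in \cite{Landes}. The affine canonical component is a surface in $\C^3$, its closure in $\PP^2\times\PP^1$ is a singular surface $S$, and $\tilde S$ is obtained by blowing up the singular points of $S$. As in \cite{Landes}, \cite{Harada} and \cite{PT}, the points in Theorem \ref{thm:wh} are blown up in succession, so infinitely near points are allowed. Topologically, $\tilde S$ is therefore $\C\PP^2\,\#\,10\,\overline{\C\PP^2}$.

Landes resolves the singularities in charts and finds the Euler characteristic of $S$ by stratifying a generically two-to-one map. She then uses the assertion that every smooth rational surface is $\PP^1\times\PP^1$ or a blow-up of $\PP^2$, which fails for the Hirzebruch surfaces $\mathbb{F}_n$ with $n\ge2$. Harada (\cite{Harada}) noticed the gap and closed it. He computes the degenerate fibers of the conic bundle, determines a minimal model by intersection theory, and counts the blow-ups with the Euler characteristic. Petersen and Tran (\cite{PT}) and Tran and Yadav (\cite{TY}) extended the theorem to families of double twist links.

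Our proof needs no study of degenerate fibers, no search for a minimal model and no Euler characteristic. In trace coordinates the affine surface is
\[
(zx-y)(zy-x)=z(z^2-2).
\]
We show that the pair of functions $(z,\;x-y/z)$ extends to a birational \emph{morphism} $\tilde S\to\PP^1\times\PP^1$. Such a morphism is a sequence of blow-ups, and the adjunction formula says that there are nine.

The product $(zx-y)(zy-x)$ already appears in \cite{PT}, where the two factors are taken as new variables and one is eliminated to obtain a birational equivalence. What we add is that one factor, divided by $z$, has no point of indeterminacy on $\tilde S$. We also derive the equation by hand. For earlier uses of trace identities to compute character varieties of two-bridge links, see \cite{LT} and \cite{Tran}.

Sections \ref{sec:prelim} and \ref{sec:ag} collect the standard facts we need about characters and about surfaces. Theorem \ref{thm:wh} is proved in Section \ref{sec:proof}. In Section \ref{sec:example} we apply the same argument to a second link.

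\section{Preliminaries}\label{sec:prelim}

\subsection{Trace identities}
For $g\in SL_2(\C)$ the Cayley--Hamilton theorem reads $g+g^{-1}=\tr(g)I$. It implies, for $g,k\in SL_2(\C)$,
\begin{align}
gkg&=\tr(gk)\,g-k^{-1},\label{eq:gkg}\\
\tr(gk^{-1})&=\tr(g)\tr(k)-\tr(gk),\label{eq:tr}
\end{align}
and $\tr(g^3)=\tr(g)^3-3\tr(g)$. To get \eqref{eq:gkg}, apply Cayley--Hamilton to $gk$ and multiply on the right by $g$.

\subsection{Character variety}
For $a,b\in SL_2(\C)$ put
\[
x=\tr(a),\qquad y=\tr(b),\qquad z=\tr(ab).
\]
By the theorem of Fricke and Vogt (see \cite{Goldman}), every point of $\C^3$ arises in this way, and the trace of any word in $a,b$ is a polynomial in $x,y,z$. So if a group $\Gamma$ has two generators $a,b$, its affine character variety $\tilde X(\Gamma)$ is the algebraic set of points $(x,y,z)$ that come from pairs of matrices satisfying the relations of $\Gamma$.

A pair $a,b$ has a common eigenvector if and only if $\tr[a,b]=2$ (\cite{MR}, Lemma 1.2.3). The group of a hyperbolic link is not solvable, so a faithful representation has no common eigenvector. Hence $\tr[a,b]\ne2$ at the character $\chi_0$ of a discrete faithful representation. The affine canonical component is the irreducible component of $\tilde X(\Gamma)$ through $\chi_0$.

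\section{Algebraic geometry}\label{sec:ag}

\subsection{Blow-ups}
We use three textbook facts about smooth projective surfaces (\cite{Hartshorne}, Chapter V, Corollary 5.4, Proposition 3.3 and Exercise 4.1).
\begin{itemize}
\item[(B1)] A birational morphism that contracts $n$ irreducible curves is a composition of $n$ blow-ups of points.
\item[(B2)] Blowing up a point lowers $K^2$, the self-intersection of the canonical class, by $1$.
\item[(B3)] $\PP^1\times\PP^1$, which has $K^2=8$, blown up at one point is isomorphic to $\PP^2$ blown up at two points.
\end{itemize}

\subsection{Nodes}
Let $S$ be a surface in a smooth projective threefold $P$. A \emph{node} of $S$ is a point at which $S$ has the equation $\mu^2=\xi\eta$ in some local coordinates $\xi,\eta,\mu$ on $P$. The following is well known.

\begin{prop}\label{prop:node}
Suppose that all singular points of $S$ are nodes, and let $\pi:\tilde S\to S$ be the blow-up at these points. Then $\tilde S$ is smooth, and
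\begin{itemize}
\item[(a)] for coordinates as above at a node, the rational map $[\xi:\mu]$ to $\PP^1$ is regular along the exceptional curve;
\item[(b)] $K_{\tilde S}^2=(K_P+S)^2\cdot S$.
\end{itemize}
\end{prop}

\begin{proof}
Near a node, $S$ is the cone over the smooth conic $C=\{\mu^2=\xi\eta\}\subset\PP^2$, and its blow-up is the total space of the tautological line bundle on $C$. This is smooth. The map $[\xi:\mu]=[\mu:\eta]$ is the bundle projection followed by the usual isomorphism $C\cong\PP^1$, which proves (a).

Blow up $P$ at the nodes, with exceptional divisor $E$. The new canonical class is $\pi^*K_P+2E$, and $\tilde S$ has class $\pi^*S-2E$. By adjunction $K_{\tilde S}=\pi^*\big((K_P+S)|_S\big)$, which gives (b).
\end{proof}

\subsection{Projective models}
We take $P=\PP^2\times\PP^1$, with coordinates $([x:y:u],[z:w])$, and identify $\C^3$ with the chart $u=w=1$. Let $H$ and $F$ be the divisor classes of bidegrees $(1,0)$ and $(0,1)$. Then
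\[
K_P=-3H-2F,\qquad H^2F=1,\qquad H^3=0,\qquad F^2=0.
\]

\section{The Whitehead link}\label{sec:proof}

The Whitehead link is the two-bridge link $(8,3)$, so its group has the presentation (\cite{BZ}, Chapter 12)
\[
\Gamma=\langle a,b\mid av=va\rangle,\qquad v=bab^{-1}a^{-1}b^{-1}ab.
\]
Define
\[
A=zx-wy,\qquad B=zy-wx,\qquad h=z(z^2-2w^2),\qquad f=hu^2-wAB.
\]
The polynomial $f$ has bidegree $(2,3)$. It is irreducible: as a polynomial in $u$ it has coprime coefficients and is Eisenstein at $w$. Setting $u=w=1$ gives the irreducible polynomial
\[
\tilde f=z(z^2-2)-(zx-y)(zy-x).
\]

\begin{prop}\label{prop:equation}
The affine canonical component is the hypersurface $Z(\tilde f)\subset\C^3$. Hence $S=Z(f)$.
\end{prop}

\begin{proof}
Take any $a,b\in SL_2(\C)$. Put $c=bab$ and $\tau=\tr(abac^{-1})$, and write $\equiv$ for congruence modulo the vector space of matrices commuting with $a$. Three applications of \eqref{eq:gkg}, followed by $b^{-1}=yI-b$, give
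\[
v=b(ac^{-1}a)b=\tau b-a^{-1}ca^{-1}\equiv\tau b+c^{-1}\equiv\tau b+zb^{-1}\equiv(\tau-z)b.
\]
By \eqref{eq:gkg} we have $\tr(aba)=zx-y$ and $\tr(c)=zy-x$. Since $abac=(ab)^3$, identity \eqref{eq:tr} gives
\[
\tau=(zx-y)(zy-x)-(z^3-3z).
\]
Thus $\tau-z=-\tilde f$, and
\[
av-va=-\tilde f(x,y,z)\,(ab-ba).
\]
It follows that $Z(\tilde f)\subset\tilde X(\Gamma)$, and that the two sets agree on the open set $\tr[a,b]\ne2$. This open set contains $\chi_0$, so $Z(\tilde f)$ is the only component through $\chi_0$.
\end{proof}

We prove Theorem \ref{thm:wh} by means of two lemmas. The first describes the singular points, and the second constructs the morphism.

\begin{lem}\label{lem:sing}
The singular points of $S$ are the four points at which $u$ and two of $w,A,B$ vanish. Each of them is a node.
\end{lem}

\begin{proof}
Suppose that $S$ has a singular point with $u\ne0$. There $\partial f/\partial u=2hu$ vanishes, so $h=0$. Hence $w\neq0$ and $z^2\ne w^2$. Set $u=w=1$. The linear map $(x,y)\mapsto(A,B)$ has determinant $z^2-1\neq0$, so we may use $A,B,z$ as coordinates near the point. In these coordinates $f=h(z)-AB$, and $\partial f/\partial z\ne0$ because $h$ has simple roots. This is a contradiction.

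The divisor $u=0$ in $P$ is a copy of $\PP^1\times\PP^1$, and along it $df=-d(wAB)$. So the singular points of $S$ are those of the curve $wAB=0$ in this divisor. That curve consists of the ruling $w=0$ and the two graphs
\[
[x:y]=[w:z]\quad(A=0),\qquad\qquad [x:y]=[z:w]\quad(B=0).
\]
Each graph crosses the ruling once, and the graphs cross each other at $z=\pm w$. These four crossings are distinct and transverse, and $h\ne0$ at each. So near a crossing, $u$ and the two vanishing factors of $wAB$ are local coordinates on $P$. Absorbing $h$ and the third factor, which are units, into one coordinate turns $hu^2=wAB$ into $u^2=\xi\eta$.
\end{proof}

By Proposition \ref{prop:node}, $\tilde S$ is smooth. The equation $f=0$ says that the two ratios
\begin{equation}\label{eq:t}
t=[\,A:zu\,]=[\,(z^2-2w^2)u:wB\,]
\end{equation}
agree, so they define one rational map $t$ from $S$ to $\PP^1$. On the affine part, $t=x-y/z$.

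\begin{lem}\label{lem:morphism}
The map $\Phi=([z:w],\,t)$ is a birational morphism $\tilde S\to\PP^1\times\PP^1$.
\end{lem}

\begin{proof}
The map $t$ is regular on $S$ wherever one of the four entries of \eqref{eq:t} is nonzero. Since $z$ and $z^2-2w^2$ have no common zero, all four entries vanish only where $u=A=wB=0$. Such a point is a node. There $z$ and $z^2-2w^2$ are units, and so is exactly one of $w$ and $B$. By the proof of Lemma \ref{lem:sing}, the functions
\[
\xi=A,\qquad \eta=\frac{z\,wB}{z^2-2w^2},\qquad \mu=zu,
\]
taken in an affine chart, are local coordinates on $P$ at this point. In them $S$ is $\mu^2=\xi\eta$ and $t=[\xi:\mu]$. By Proposition \ref{prop:node}(a), $t$ is regular on all of $\tilde S$, so $\Phi$ is a morphism.

For general $(z,t)\in\C^2$, an affine point of $S$ over $(z,t)$ is a solution $(x,y)$ of
\[
zx-y=zt,\qquad zy-x=(z^2-2)/t.
\]
This linear system has determinant $z^2-1\ne0$. Its unique solution gives a rational inverse to $\Phi$.
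\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wh}]
By Lemma \ref{lem:morphism} and (B1), $\tilde S$ is obtained from $\PP^1\times\PP^1$ by some number $n$ of blow-ups. The class of $S$ is $2H+3F$, so (B2) and Proposition \ref{prop:node}(b) give
\[
8-n=K_{\tilde S}^2=(F-H)^2(2H+3F)=3-4=-1.
\]
Hence $n=9$. Applying (B3) to the first of the nine blow-ups, we conclude that $\tilde S$ is $\PP^2$ blown up at $10$ points.
\end{proof}

\begin{rem}
Formula \eqref{eq:t} also shows where the blow-ups occur. The morphism $\Phi$ contracts (the strict transforms of) the following curves.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Curves & Number & Image $(z,t)$\\ \hline
the line $B=0$ over $z=0$ & 1 & $(0,\infty)$\\
the lines $A=0$ over $z=\pm\sqrt2$ & 2 & $(\pm\sqrt2,0)$\\
the lines $A=\pm u$ over $z=\pm1$ & 4 & $(\pm1,\pm1)$\\
the line $u=w=0$ & 1 & $(\infty,\infty)$\\
the exceptional curve over $u=w=B=0$ & 1 & $(\infty,\infty)$\\ \hline
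\end{tabular}
\end{center}
There are nine, so by (B1) the list is complete. Thus $\tilde S$ is $\PP^1\times\PP^1$ blown up at these eight points and at one point infinitely near $(\infty,\infty)$.
\end{rem}

\section{Another two-bridge link example}\label{sec:example}

The argument also recovers Harada's result for the link $6^2_2$. His equation for the projective model (\cite{Harada}) can be written as
\[
h_+h_-u^2=zwAB,\qquad h_\pm=z^2\pm zw-w^2.
\]
The roots of $h_+h_-$ are simple and avoid $z/w=0,\pm1,\infty$. So the proof of Lemma \ref{lem:sing} shows that the singular points are six nodes, lying at the crossings of the curve $zwAB=0$ in the divisor $u=0$. Put
\[
t=[\,zA:h_+u\,]=[\,h_-u:wB\,].
\]
The four entries vanish together only where $u=zA=wB=0$. Each such point is a node with local coordinates $\xi=zA$, $\eta=wBh_+/h_-$, $\mu=h_+u$. As in Lemma \ref{lem:morphism}, $([z:w],t)$ is then a birational morphism from the resolution to $\PP^1\times\PP^1$. This time
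\[
K^2=(2F-H)^2(2H+4F)=-4,
\]
so the resolution is $\PP^1\times\PP^1$ blown up at $12$ points, and hence $\PP^2$ blown up at $13$ points.

\end{document}
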